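# Flavor Structure of the Proton from High-Mass Dimuon Production Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the $p+p$ and $p+d$ Drell-Yan cross sections at one beam energy determine both $\bar d/\bar u$ and $d/u$ in closed form. Seven cross sections, formed from two values of Bjorken-$x$, give both ratios at both values through three quadratic equations. The limit $x_1\gg x_2$ is not needed, and no light-quark distribution is taken from a fit. For Bessel-weighted cross sections the solution holds to all orders in $\alpha_s$ at leading power. It then gives scale-independent ratios of transverse-momentum-dependent distributions, without the gluon distribution, the Collins-Soper kernel, or any extrapolation in $x$. We give conditions for uniqueness, derive the error propagation, and show that data at $x_F\ge0$ suffice in principle. Applications to polarized and nuclear targets are also discussed.

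## 1 Introduction

The excess of $\bar d$ over $\bar u$ in the proton is among the clearest signs that the nucleon sea has a non-perturbative origin. It was established in Deep-Inelastic Scattering (DIS) through the violation of the Gottfried sum rule [1]. Ellis and Stirling [2] observed that its $x$ dependence can be measured with the Drell-Yan process on hydrogen and deuterium, and this was done by NA51 [3] and E866 [4].

Peng, Garvey, Moss, Sawada and Chiba [5] proposed to extend the measurement to $0.25<x<0.7$ with a 50 GeV beam. Their discussion rests on the approximation

$$R\equiv\frac{\sigma(p+d)}{2\sigma(p+p)}\approx\frac12\left(1+\frac{\bar d(x_2)}{\bar u(x_2)}\right),\qquad x_1\gg x_2 .\tag{1}$$

The condition $x_1\gg x_2$ cannot be met when $x_2$ is large. The final SeaQuest data [6], which reach $x_2=0.45$, already show this. Their last bin has $\langle x_1\rangle=0.474$, $\langle x_2\rangle=0.395$ and $R=1.212$. Eq. (1) would give $\bar d/\bar u=1.42$, whereas the extracted value is 1.925.

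The difference is at present calculated from external input. SeaQuest adjusts $\bar d/\bar u$ iteratively at next-to-leading order (NLO), with $u$, $d$, $\bar u+\bar d$ and the gluon fixed by a global fit. A value must also be assumed for $\bar d/\bar u$ above the measured range [6,7]. The choice of fit mattered little in the range covered so far [7], but at larger $x$ the required sea distributions are themselves unmeasured. Global analyses now reach approximate N$^3$LO. They rely on parametrizations, and they find tension between E866 and SeaQuest [8].

In this paper we replace Eq. (1) by an exact solution which needs none of these fitted inputs. The closest earlier results are the $x_F=0$ asymmetry of Refs. [2,3], which gives $\bar d/\bar u$ once $d/u$ is supplied, and the method of Bermudez Martinez and Vladimirov [9]. The latter uses position-space cross sections at two energies to cancel the parton distributions and isolate the Collins-Soper kernel. We work at one energy, cancel the kernel, and solve for the distributions. The Bessel weighting follows Refs. [9,10]. To our knowledge the inversion and its uniqueness properties are new.

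The solution and its applications are derived in Section 2. The kinematic coverage and accuracy it requires are examined in Section 3. Section 4 contains a summary.

## 2 Physics Issues

### 2.1 Overview of the cross sections

In the parton model,

$$\frac{d^2\sigma}{dx_1dx_2}=\frac{4\pi\alpha^2}{9sx_1x_2}\sum_qe_q^2\,[q(x_1)\bar q(x_2)+\bar q(x_1)q(x_2)],\tag{2}$$

with dimuon mass $Q^2=x_1x_2s$ and $x_F=x_1-x_2$. As in Refs. [4–7], we assume one-photon exchange, charge symmetry, and $\sigma(p+d)=\sigma(p+p)+\sigma(p+n)$. Where binding corrections [11] matter, they must be applied first. Annihilation of strange and heavier quarks is omitted until Section 3.3.

Let $P_{ij}$ and $D_{ij}$ be the $p+p$ and $p+d$ cross sections at $x_1=i$, $x_2=j$, multiplied by $81sx_1x_2/4\pi\alpha^2$. Writing $u_i=u(i)$ and so on,

$$\begin{aligned}
P_{ij}&=4(u_i\bar u_j+\bar u_iu_j)+d_i\bar d_j+\bar d_id_j,\\
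D_{ij}-P_{ij}&=4(u_i\bar d_j+\bar u_id_j)+d_i\bar u_j+\bar d_iu_j .
\end{aligned}\tag{3}$$

These expressions are unchanged under

$$(u,d)\to\lambda\,(u,d),\qquad(\bar u,\bar d)\to\lambda^{-1}(\bar u,\bar d)\tag{4}$$

for constant $\lambda$. No analysis of Eq. (3) can therefore determine $\lambda$. This constant drops out of $\bar d/\bar u$ and $d/u$, and we shall see that generically it is the only continuous ambiguity.

### 2.2 Scaling violation and higher-order corrections

QCD corrections spoil Eq. (3) for cross sections integrated over the dimuon transverse momentum $q_T$. They introduce convolutions in $x$, gluon-initiated terms, and a scale which changes with $x_1x_2$. All three are avoided by using

$$W(x_1,x_2,b)=\frac{81sx_1x_2}{4\pi\alpha^2}\int d^2q_T\,J_0(bq_T)\,\frac{d\sigma}{dx_1dx_2\,d^2q_T}.\tag{5}$$

The transverse-momentum-dependent (TMD) factorization theorem [12,13] states that, to all orders in $\alpha_s$,

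$$W={\cal H}(Q,\mu)\sum_q9e_q^2\,\big[f_q(x_1,b;\mu,\zeta_1)\,f_{\bar q}(x_2,b;\mu,\zeta_2)+(q\leftrightarrow\bar q)\big].\tag{6}$$

The corrections are powers of $1/(bQ)$ and of hadronic masses over $Q$. The scale $\mu$ is arbitrary, and the rapidity scales need only satisfy $\zeta_1\zeta_2=Q^4$. Evolution in $\mu$ and $\zeta$ multiplies $f_q$ by a factor independent of $x$, flavor and hadron.

The hard factor ${\cal H}$ is flavor independent, apart from diagrams in which the photon couples to a closed quark loop. These start at $\alpha_s^3$ and are proportional to $\sum_qe_q$ [14], which vanishes for $u,d,s$. We neglect their heavy-quark remainder.

At fixed $s$ and $b$, choose one $\mu$ for all the data and take $\zeta_1=x_1^2s$, $\zeta_2=x_2^2s$. Define

$$q(x)\equiv f_q(x,b;\mu,x^2s).\tag{7}$$

The same function of one variable now appears for the beam and for the target. Hence **$W/{\cal H}$ has exactly the form of Eq. (3)**. The non-perturbative Collins-Soper kernel, which governs the $\zeta$ dependence, is contained in Eq. (7) and never has to be known. The evolution factor cancels in $\bar d/\bar u$ and $d/u$, so these ratios depend only on $x$ and $b$.

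Everything below thus has two readings. It applies to ordinary distributions in the parton model, and to TMD distributions at each $b$ to all orders. Since Eq. (3) is bilinear, it also holds exactly after $W/{\cal H}$ is integrated over a product of two bins. In that case $u_i$ is the integral of $u$ over bin $i$.

### 2.3 $\bar d/\bar u$ asymmetry of the proton

Choose two momentum fractions $x>y$. There are eight unknown distribution values, or seven after allowing for Eq. (4). There are also seven cross sections:

$$P_{xx},\ P_{xy},\ P_{yy},\qquad D_{xx},\ D_{xy},\ D_{yx},\ D_{yy}.$$

The equations separate in the variables

$$q^\pm=2u\pm d,\qquad\bar q^\pm=2\bar u\pm\bar d .$$

From the data we form

$$S^+_{ij}=\frac{P_{ij}+2D_{ij}+2D_{ji}}5,\qquad S^-_{ij}=\frac{9P_{ij}-2D_{ij}-2D_{ji}}5,\qquad F=\frac43(D_{xy}-D_{yx}).\tag{8}$$

Let $N=D-P$. Eq. (3) gives

$$N_{ij}+N_{ji}=5(u_i\bar d_j+d_i\bar u_j+\bar u_id_j+\bar d_iu_j).$$

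Since $S^\pm_{ij}=P_{ij}\pm\frac25(N_{ij}+N_{ji})$, it follows that

$$S^\pm_{ij}=q^\pm_i\bar q^\pm_j+\bar q^\pm_iq^\pm_j .\tag{9}$$

Each of $S^+$ and $S^-$ therefore looks like the cross section for a single flavor.

Eq. (3) also gives $N_{xy}-N_{yx}=3[(u_x\bar d_y-d_x\bar u_y)-(x\leftrightarrow y)]$. Using $q^-_i\bar q^+_j-q^+_i\bar q^-_j=4(u_i\bar d_j-d_i\bar u_j)$, we obtain

$$F=(q^-_x\bar q^+_y-q^+_x\bar q^-_y)-(q^-_y\bar q^+_x-q^+_y\bar q^-_x).\tag{10}$$

Finally, define

$$T=q^+_x\bar q^+_y,\quad B=\bar q^+_xq^+_y,\quad w=\frac BT,\qquad
\xi_i=\frac{q^-_i}{q^+_i},\quad\eta_i=\frac{\bar q^-_i}{\bar q^+_i},\quad\gamma=\frac{\xi_y}{\xi_x},\qquad m_i=\frac{S^-_{ii}}{S^+_{ii}}.$$

Here $T$ is the target-antiquark term of $S^+_{xy}$, and $B$ is the beam-antiquark term which Eq. (1) neglects. The condition $w<1$ says that the antiquark-to-quark ratio $\bar q^+/q^+$ is smaller at $x$ than at $y$.

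**Result 1 (inversion).** *Suppose $u,\bar u>0$, $\bar d\ge0$ and $0\le d<2u$ at $x$ and $y$, and $w<1$. Then*

$$T,\,B=\frac12\left[S^+_{xy}\pm\sqrt{(S^+_{xy})^2-S^+_{xx}S^+_{yy}}\right],\tag{11}$$

*and $\gamma$ and $\xi_x$ are positive roots of*

$$Bm_x\,\gamma^2-S^-_{xy}\,\gamma+Tm_y=0,\tag{12}$$

$$(T-B\gamma)\,\xi_x^2-F\,\xi_x-\left(Tm_y/\gamma-Bm_x\right)=0.\tag{13}$$

*With $\xi_y=\gamma\xi_x$, the flavor ratios at $i=x,y$ are*

$$\boxed{\ \frac{\bar d_i}{\bar u_i}=2\,\frac{\xi_i-m_i}{\xi_i+m_i},\qquad\frac{d_i}{u_i}=2\,\frac{1-\xi_i}{1+\xi_i}\ }\tag{14}$$

*Conversely, each pair of nonzero roots $(\gamma,\xi_x)$ gives a solution of Eq. (3) for all seven cross sections, unique up to Eq. (4).*

*Proof.* By Eq. (9), $T+B=S^+_{xy}$ and $4TB=S^+_{xx}S^+_{yy}$. Together with $B<T$ this gives Eq. (11). The other four relations in Eqs. (9) and (10) read

$$\xi_i\eta_i=m_i,\qquad S^-_{xy}=T\xi_x\eta_y+B\xi_y\eta_x,\qquad F=T(\xi_x-\eta_y)-B(\xi_y-\eta_x).\tag{15}$$

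Since $d<2u$, we have $\xi_i>0$ and may substitute $\eta_i=m_i/\xi_i$. The relation for $S^-_{xy}$ becomes $S^-_{xy}=Tm_y/\gamma+Bm_x\gamma$, which is Eq. (12). The relation for $F$, multiplied by $\xi_x$, is Eq. (13). Solving the definitions of $\xi_i$ and $\eta_i$ for the flavor ratios gives Eq. (14).

For the converse, put $q^+_x=\lambda$. The $S^+$ equations then force

$$\bar q^+_x=\frac{S^+_{xx}}{2\lambda},\qquad\bar q^+_y=\frac T\lambda,\qquad q^+_y=\frac{\lambda S^+_{yy}}{2T},$$

and these satisfy $\bar q^+_xq^+_y=B$. Setting $q^-_i=\xi_iq^+_i$ and $\bar q^-_i=(m_i/\xi_i)\bar q^+_i$ satisfies Eq. (15). Since Eq. (8) is an invertible linear transformation, all seven cross sections are reproduced. ∎

The relation $\xi_i\eta_i=m_i$ is the asymmetry of Refs. [2,3] in new variables. Eqs. (11)–(13) supply from the same experiment the valence ratio that had to be imported there.

It remains to select the roots. Loose inequalities are enough:

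$$\frac{d_x}{u_x}\le\frac12,\qquad\frac{d_y}{u_y}\le1,\qquad\frac{\bar d_y}{\bar u_y}\le3,\qquad w<\frac15 .\tag{16}$$

The last one is checked directly from Eq. (11). No restriction is placed on $\bar d/\bar u$ at the larger value $x$.

**Result 2 (uniqueness).** *Consider distributions obeying the hypotheses of Result 1 and Eq. (16). Then $1/3\le\gamma\le5/3$, and $\xi_x$ is the larger root of Eq. (13). Within this class the seven cross sections fix all four flavor ratios uniquely, with two possible exceptions:*

*(a) If $\eta_x=\eta_y=0$, every solution has $\bar d/\bar u=2$ at both points, but $d/u$ need not be fixed.*

*(b) If $w/3\le\eta_y/\eta_x\le5w/3$, there is at most one further solution.*

*Proof.* Eq. (16) and positivity give $3/5\le\xi_x\le1$, $1/3\le\xi_y\le1$, $\eta_y\ge-1/5$ and $\eta_x\le1$. The range of $\gamma$ follows, and so does $w\gamma<1/3$. Define

$$\Lambda_1=\xi_x\eta_y-w\,\xi_y\eta_x,\qquad\Lambda_2=\xi_x+\eta_y-w(\xi_y+\eta_x).\tag{17}$$

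The same bounds give $\Lambda_2\ge2/5-2w>0$.

From the product of its roots, the second root of Eq. (13) is $\xi'=-(\eta_y-w\eta_x)/(1-w\gamma)$. Thus $\xi_x-\xi'=\Lambda_2/(1-w\gamma)>0$. Every solution in the class uses the larger root, so each $\gamma$ yields at most one solution.

If $\eta_x\ne0$, the second root of Eq. (12) is $\gamma'=\eta_y/(w\eta_x)$. It lies in $[1/3,5/3]$ only in case (b). If $\eta_x=0$ and $\eta_y\ne0$, Eq. (12) is linear with a nonzero constant term, and has only one root. If both vanish, then $m_x=m_y=0$, and Eq. (14) gives case (a). ∎

When $d/u$ is known to fall with $x$, one has $\gamma\le1$, and the window in (b) shrinks to $w/3\le\eta_y/\eta_x\le w$.

The derivatives of Eqs. (12) and (13) at the physical roots are $-T\Lambda_1$ and $T\Lambda_2$. The solution therefore depends smoothly on the data whenever $\Lambda_1\Lambda_2\ne0$.

### 2.4 Extension to other $x$ and to forward spectrometers

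The cross section $D_{yx}$ lies at negative $x_F$, where fixed-target spectrometers have little acceptance. It can be reconstructed from forward data. With $E=2P-D$, Eq. (3) is equivalent to

$$\begin{aligned}
D_{ij}&=(4u+d)_i(\bar u+\bar d)_j+(4\bar u+\bar d)_i(u+d)_j,\\
E_{ij}&=(4u-d)_i(\bar u-\bar d)_j+(4\bar u-\bar d)_i(u-d)_j .
\end{aligned}\tag{18}$$

**Result 3 (forward data).** *Let the pair $x>y$ have a unique solution in the sense of Result 2. Suppose that, for each sign, the vectors $(\bar u\pm\bar d,\ u\pm d)$ at $x$ and at $y$ are not parallel. Suppose also that for some $y'<y$ and $x'>x$ the matrix*

$$M=\begin{pmatrix}E_{xy'}&E_{xy}\\E_{x'y'}&E_{x'y}\end{pmatrix}$$

*is invertible. Then the cross sections at $x_F\ge0$ determine $u,d,\bar u,\bar d$ at every $z\ge y$, up to the one constant $\lambda$.*

*Proof.* By Eq. (18), $E_{ij}=L_iV_j$, where $L_i$ is a two-component row and $V_j$ a two-component column. Hence $M=LV$, where $L$ has rows $L_x,L_{x'}$ and $V$ has columns $V_{y'},V_y$. Both factors are invertible. Writing $L_zV_x=(L_zV)(LV)^{-1}(LV_x)$ gives the standard completion formula for a matrix of rank two,

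$$E_{zx}=\begin{pmatrix}E_{zy'}&E_{zy}\end{pmatrix}M^{-1}\begin{pmatrix}E_{xx}\\E_{x'x}\end{pmatrix}.\tag{19}$$

For $z\ge y$, every entry on the right has $x_F\ge0$. Since $P$ is symmetric, $D_{zx}=2P_{zx}-E_{zx}$ is then known. Taking $z=y$ completes the input for Result 1.

Next put $i=z$ and $j=x,y$ in Eq. (18). This gives two nonsingular $2\times2$ linear systems for $(4u\pm d)_z$ and $(4\bar u\pm\bar d)_z$, which determine all four distributions at $z$. ∎

In the last step, large $z$ is probed in the free beam proton, so deuteron corrections are needed only at target fractions up to $x$. However, both Eq. (19) and the extraction of antiquarks at large $z$ rely on the small beam-antiquark term. They demand more statistics than a direct measurement of the seven cross sections.

### 2.5 Relation to the collinear ratio

The all-order quantity in Eq. (14) is $\bar d(x,b)/\bar u(x,b)$. For $1/Q\ll b\ll1/\Lambda_{\rm QCD}$ it equals the collinear ratio at the scale $2e^{-\gamma_E}/b$, up to calculable $O(\alpha_s)$ terms and powers of $b\Lambda_{\rm QCD}$ [12]. Conversion to the $\overline{\rm MS}$ scheme involves the gluon distribution $G$. At larger $b$ the ratio also reflects any difference between the transverse momenta of $\bar d$ and $\bar u$.

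The inversion can also be applied order by order to $q_T$-integrated data. Write these data as

$$\sigma=\Phi(f)+\alpha_s\Psi(f,G),$$

where $f=(u,d,\bar u,\bar d)$, $\Phi$ is Eq. (3), and $\Psi$ contains all higher orders, including evolution to a common scale. With $\lambda$ fixed by one DIS measurement, Results 1–3 give an explicit map $I$ with $I(\Phi(f))=f$. Hence

$$f=I\big(\sigma-\alpha_s\Psi(f,G)\big).$$

Where $I$ is smooth, each iteration of this equation fixes one more order of the formal series in $\alpha_s$. This route needs $G$ and data covering the larger momentum fractions, but no assumed shape for any light-quark distribution.

### 2.6 Polarized Drell-Yan

The chiral quark-soliton model predicts large $\Delta\bar u$ and $\Delta\bar d$ of opposite sign [15]. Ref. [5] proposed to test this with polarized hydrogen and deuterium targets.

At leading power, the double-longitudinal spin structure function has the form of Eq. (6) with helicity distributions. The corresponding double-transverse structure function has the same form with transversity distributions [16]. After correcting for the nucleon polarization in the deuteron, both obey Eq. (3).

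Eqs. (9) and (10) are polynomial identities and do not require positivity. Eqs. (12)–(14) therefore hold whenever the quantities divided by are nonzero. The two assignments of signs in Eq. (11) correspond to exchanging quarks and antiquarks. Up to this exchange, generic data leave at most four solutions. Thus $\Delta\bar d/\Delta\bar u$ and its transversity analog are determined up to a discrete choice, without polarized DIS input. The selection rule of Result 2 uses positivity and does not carry over.

### 2.7 Nuclear effects and partonic energy loss

The nuclear dependence of the Drell-Yan process at low energy is sensitive both to nuclear parton distributions and to the energy loss of the incident parton [5,17]. At large $x_2$, beam antiquarks also mix the nuclear modification of quarks into that of antiquarks.

For an isoscalar nucleus, let $\rho_A$ and $\bar\rho_A$ be the modifications of $u+d$ and $\bar u+\bar d$ at $x_2=y$ and fixed $b$. By Eq. (18), the per-nucleon ratio $R_A(z)$ of $p+A$ to $p+d$ at $x_1=z$ satisfies

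$$[1+\omega(z)]\,R_A(z)=\bar\rho_A+\omega(z)\,\rho_A,\qquad\omega(z)=\frac{(4\bar u+\bar d)_z\,(u+d)_y}{(4u+d)_z\,(\bar u+\bar d)_y}.\tag{20}$$

The function $\omega$ is independent of $\lambda$, so it is fixed by the hydrogen and deuterium data. Two values of $z$ with different $\omega$ then give $\bar\rho_A$ and $\rho_A$ separately.

A third value tests the linear relation. No modification of the nuclear light-quark distributions can violate it. A deviation would indicate an effect beyond leading power, such as energy loss.

## 3 Experimental Requirements

### 3.1 Kinematics

The lowest mass involved is $y\sqrt s$, and it must lie above the charmonium resonances. Table 1 lists possible choices for three beam energies. In each case $D_{yx}$ lies at $x_F=-0.2$, while the SeaQuest analysis extends to $x_F=-0.1$ in its own convention [6].

**Table 1.** Examples of kinematics. Energies and masses are in GeV.

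| Beam energy | $\sqrt s$ | $y$ | $x$ | $Q_{yy}$ | $Q_{xy}$ | $Q_{xx}$ |
|---|---|---|---|---|---|---|
| 50 | 9.87 | 0.42 | 0.62 | 4.1 | 5.0 | 6.1 |
| 120 | 15.1 | 0.30 | 0.50 | 4.5 | 5.9 | 7.6 |
| 800 | 38.8 | 0.15 | 0.35 | 5.8 | 8.9 | 13.6 |

Power corrections to Eq. (6) are not controlled by our derivation. Ref. [9] estimates those in $1/(bQ)$ at about 1% for $b\gtrsim10/Q$. Mass corrections should be most serious at 50 GeV, where the recoiling system at $x_1=x_2=0.62$ has a mass of only 3.7 GeV. Since the TMD ratios are independent of $s$, a comparison between beam energies tests these corrections directly.

### 3.2 Propagation of errors

The flavor ratios depend only on the four target ratios $R_{ij}=D_{ij}/2P_{ij}$ and on the hydrogen double ratio $C=P_{xx}P_{yy}/P_{xy}^2$. The absolute luminosity is not needed. With $\bar R=(R_{xy}+R_{yx})/2$, Eq. (8) gives

$$m_i=\frac{9-8R_{ii}}{1+8R_{ii}},\qquad k\equiv\frac{S^-_{xy}}{S^+_{xy}}=\frac{9-8\bar R}{1+8\bar R},\qquad h\equiv\frac F{S^+_{xy}}=\frac{40}3\,\frac{R_{xy}-R_{yx}}{1+8\bar R},$$

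$$\frac{4w}{(1+w)^2}=C\,\frac{(1+8R_{xx})(1+8R_{yy})}{(1+8\bar R)^2}.\tag{21}$$

Let $\epsilon_i=\delta\xi_i/\xi_i$ and $r_i=\bar d_i/\bar u_i$. Dividing the last two relations of Eq. (15) by $T$ and differentiating, we find

$$\begin{aligned}
\Lambda_1(\epsilon_x-\epsilon_y)&=(1+w)\delta k+(k-\xi_y\eta_x)\delta w-\delta m_y/\gamma-w\gamma\,\delta m_x,\\
\Lambda_2\,\epsilon_x&=(1+w)\delta h+(h+\xi_y-\eta_x)\delta w+\delta m_y/\xi_y-w\,\delta m_x/\xi_x\\
&\quad+(\eta_y-w\xi_y)(\epsilon_x-\epsilon_y),\\
\delta r_i&=-\tfrac14(2+r_i)^2\,(\delta m_i/\xi_i-\eta_i\epsilon_i).
\end{aligned}\tag{22}$$

The errors grow near $\eta_y/\eta_x=w\gamma$, where the roots of Eq. (12) merge, and a different $y$ should then be used. If instead $\eta_x$ and $\eta_y$ tend to zero at any other fixed ratio, the products $\eta_i\epsilon_i$ stay finite. The linear error on $\bar d/\bar u$ then remains finite as the ratio approaches 2, a value close to the last SeaQuest point.

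### 3.3 An example

The following input is chosen so that the arithmetic can be checked by hand. It is not a fit to data. Take $(u,d,\bar u,\bar d)=(210,60,1,1)$ at $x$ and $(400,200,10,15)$ at $y$. Eqs. (3) and (8) give $F=9400$ and the values in Table 2.

**Table 2.** Cross sections for the example.

| | $xx$ | $xy$ | $yx$ | $yy$ |
|---|---|---|---|---|
| $P$ | 1800 | 11100 | 11100 | 38000 |
| $D$ | 3150 | 25500 | 18450 | 78000 |
| $S^+$ | 2880 | 19800 | 19800 | 70000 |
| $S^-$ | 720 | 2400 | 2400 | 6000 |

Thus $m_x=1/4$ and $m_y=3/35$. The inversion proceeds as follows:

- Eq. (11) gives $T=16800$ and $B=3000$, so $w=5/28$.
- Eq. (12) becomes $25\gamma^2-80\gamma+48=0$. Its roots are $4/5$ and $12/5$, and only the first is admissible.
- Eq. (13) becomes $14400\xi_x^2-9400\xi_x-1050=0$, with larger root $3/4$.
- Eq. (14) returns $r_x=1$, $r_y=3/2$, $d_x/u_x=2/7$ and $d_y/u_y=1/2$, which are the input values.

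For comparison, Eq. (1) would give $r_y=1.30$ from $R_{xy}$ and $r_x=0.75$ from $R_{xx}$.

For this example Eqs. (21) and (22) become

$$\begin{aligned}
\delta r_x&=\phantom{-}4.3\,\delta R_{xx}+1.1\,\delta R_{xy}-2.6\,\delta R_{yx}-0.9\,\delta R_{yy}+0.19\,\delta\ln C,\\
\delta r_y&=-0.6\,\delta R_{xx}+4.2\,\delta R_{xy}+2.0\,\delta R_{yx}-2.8\,\delta R_{yy}+0.23\,\delta\ln C.
\end{aligned}\tag{23}$$

Independent errors of 0.01 on each $R_{ij}$ and 10% on $C$ give $\delta r\approx0.06$ at both points. This is about three times the nominal error from Eq. (1), and is the price of determining $d/u$ and the beam-antiquark term from the same data.

For narrow bins the hard factor cancels in every $R_{ij}$, so perturbative QCD enters only through $C$. At one loop [13],

$${\cal H}=1+\frac{\alpha_sC_F}{2\pi}\left(-\ell^2+3\ell-8+\frac{7\pi^2}6\right),\qquad\ell=\ln\frac{Q^2}{\mu^2}.$$

Since $Q_{xy}^2=Q_{xx}Q_{yy}$, the constant and linear terms cancel in the double ratio:

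$$\ln\frac{{\cal H}_{xx}{\cal H}_{yy}}{{\cal H}_{xy}^2}=-\frac{\alpha_sC_F}\pi\ln^2\frac xy+O(\alpha_s^2).\tag{24}$$

For $x/y=5/3$ and $\alpha_s=0.2$ this equals $-0.022$. By Eq. (23), the entire one-loop correction moves the extracted TMD ratio by about 0.005.

Strange quarks add $Z_{ij}=s_i\bar s_j+\bar s_is_j$ to $P_{ij}$ and $2Z_{ij}$ to $D_{ij}$. Heavier flavors enter in the same way, with their charge weights. These terms cancel exactly in $F$ and in $E$, and they shift $S^+$ by $9Z/5$ and $S^-$ by $Z/5$. They are products of two sea distributions and are small at large $x$. Setting $s=\bar s=\bar u$ in the example gives $(Z_{xx},Z_{xy},Z_{yy})=(2,20,200)$. By Eq. (23), ignoring them changes $r_x$ and $r_y$ by less than 0.001.

## 4 Summary

The approximate relation between $\sigma(p+d)/2\sigma(p+p)$ and $\bar d/\bar u$ can be replaced by the exact solution of Eqs. (11)–(14). Seven cross sections at one beam energy give $\bar d/\bar u$ and $d/u$ at two values of $x$, including the region $x_1\approx x_2$ that a large-$x$ measurement cannot avoid. The fitted light-quark distributions used in present extractions are replaced by a few inequalities. Generically, data at $x_F\ge0$ fix all four light distributions up to one constant, which is the most that Eq. (3) allows.

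For Bessel-weighted cross sections the solution holds to all orders at leading power and needs no gluon input. Conversion to the collinear $\overline{\rm MS}$ ratio beyond leading order still requires the gluon. Charge symmetry and the treatment of the deuteron remain assumptions, and power corrections must be checked experimentally. No new value of $\bar d/\bar u$ is reported here, since that requires hydrogen and deuterium data binned jointly in $x_1$, $x_2$ and $q_T$.
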